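\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\K}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\git}{/\!\!/}
\numberwithin{equation}{section}

\begin{document}

\title[The coherent component via a common eigenvector]{Moduli of McKay quiver representations: \\ the coherent component via a common eigenvector}
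\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite abelian group $G\subset\GL(n,\K)$, Craw, Maclagan and Thomas proved that the moduli space of $\theta$-stable McKay quiver representations has a toric irreducible component that is projective and birational over $\A^n_\K/G$. We give a short proof. The combinatorics of cycles in the quiver is replaced by the fact that commuting matrices have a common eigenvector, and the geometry follows by inverting one invariant function. The proof respects scheme structures, works in every characteristic not dividing $|G|$, and does not need $\theta$ to be generic.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Craw--Maclagan--Thomas~\cite{CMT} that constructs the coherent component of the moduli space $\mathcal M_\theta$ of McKay quiver representations. Throughout, $G\subset\GL(n,\K)$ is a finite abelian group of order $r$, and $\K$ is an algebraically closed field in which $r\neq0$.

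These moduli spaces supply the resolutions that appear in the McKay correspondence. For subgroups of $\SL(2,\C)$ or $\SL(3,\C)$ and generic $\theta$ they are crepant resolutions of the quotient singularity~\cite{Kronheimer,BKR}, and in dimension three every projective crepant resolution arises in this way~\cite{CrawIshii,Yamagishi}. In general $\mathcal M_\theta$ can be reducible~\cite{CMT2}, and one studies instead the component that contains the free $G$-orbits.

To state the theorem, let $Z\subseteq\A^{nr}_\K$ be the scheme of McKay quiver representations that are one-dimensional at each vertex and satisfy the commutativity relations. Changes of basis give an action of a torus $T_B$ on $Z$, and $\mathcal M_\theta=Z\git_\theta T_B$ for $\theta$ in the space $\Theta$ of rational characters of $T_B$. Let $C$ be the matrix whose columns record the head, tail and label of each arrow, and write $Z^\circ$ for the open subscheme $Z\cap(\K^*)^{nr}$. The following is \cite[Theorem~1.1]{CMT}, where part~(ii) is stated for generic $\theta$. We prove it in Theorems~\ref{thm:V} and~\ref{thm:Y}.

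\begin{theorem}[Craw--Maclagan--Thomas]\label{thm:main}
Exactly one irreducible component of $Z$ is contained in none of the coordinate hyperplanes. It is the variety $V=\Spec\K[\N C]$, and it is the scheme-theoretic closure of $Z^\circ$. Moreover, for every $\theta\in\Theta$:
\begin{enumerate}
\item[(i)] The quotient $Y_\theta:=V\git_\theta T_B$ is a toric variety, possibly nonnormal, and variation of GIT quotient gives a projective birational morphism $\tau_\theta\colon Y_\theta\to\A^n_\K/G$.
\item[(ii)] The $T_B$-orbit closures of the points of $Z^\circ$ define points of $\mathcal M_\theta$. Exactly one irreducible component of $\mathcal M_\theta$ contains them, namely $Y_\theta$.
\end{enumerate}
\end{theorem}

The variety $Y_\theta$ is the \emph{coherent component}. The main step of the original proof is to show that the commutativity relations generate the lattice $\ker_\Z(C)$. This is done by representing lattice vectors as undirected cycles, exchanging adjacent arrows in four possible configurations, and inducting on the length of the cycle \cite[Lemmas~3.6, 3.8, 3.9]{CMT}. A saturation theorem for toric ideals~\cite{HostenSturmfels} then produces $V$. Cycles are used again to identify the dense torus of $Y_\theta$, and part~(ii) is deduced by comparing the stable loci of components of $Z$.

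We use two observations in place of these steps. First, the monomial map defined by $C$ is $b_i^\rho=\lambda_iv_\rho/v_{\rho\rho_i}$, and after clearing the denominator this reads
\[
b_i^\rho\, v_{\rho\rho_i}=\lambda_i\, v_\rho .
\]
These are the equations for a common eigenvector $v$ of $n$ matrices with entries $b_i^\rho$. The relations defining $Z$ say that those matrices commute, so the eigenvector exists. Second, the product $\delta$ of all the coordinates on $\A^{nr}_\K$ is $T_B$-invariant. Inverting $\delta$ therefore commutes with taking the quotient, and it turns each of $\mathcal M_\theta$, $Y_\theta$ and $\A^n_\K/G$ into the same torus. Apart from linear algebra, we need only the structure of finitely generated abelian groups and the construction of a GIT quotient as a $\Proj$.

The toric approach to $\mathcal M_\theta$ goes back to Sardo Infirri~\cite{SI}. From~\cite{CMT} we keep the matrix $C$, the idea of comparing $Z$ with $V$ away from the coordinate hyperplanes, and the product along a directed cycle in Proposition~\ref{prop:invariants}. Viewing a point of $Z$ as a tuple of commuting operators is standard (see \cite[\S3]{ItoNakajima} and \cite[\S2.1]{CrawIshii}), and our Lemma~\ref{lem:eigen} is a coordinate form of the familiar fact that a $G$-constellation supported on a free orbit is the structure sheaf of that orbit. Our contribution is to notice that this fact about complex points already determines the scheme $Z^\circ$ over $\K$. Analogues of Theorem~\ref{thm:main} for other quivers were obtained by Craw--Smith~\cite{CrawSmith}, Mozgovoy~\cite{Mozgovoy} and Craw--Quintero V\'elez~\cite{CQV}, by adapting the arguments of~\cite{CMT}. We do not treat these, nor the polyhedral computations in \cite[\S\S6--7]{CMT}.

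Section~\ref{sec:moduli} fixes notation for the moduli spaces. Section~\ref{sec:V} gives the eigenvector argument and constructs $V$, and Section~\ref{sec:Y} passes to the quotient.

\medskip

\noindent\textbf{Conventions} The columns of an integer matrix $C$ generate a monoid $\N C$ and a lattice $\Z C$. Points are closed points. A toric variety is an integral variety containing a dense open torus whose translation action extends to the whole variety.

\section{McKay quiver representations and their moduli}\label{sec:moduli}

This section recalls the definitions, in the notation of~\cite{CMT}. Choose coordinates $x_1,\dots,x_n$ on $\A^n_\K$ in which each $g\in G$ is a diagonal matrix $\diag(\rho_1(g),\dots,\rho_n(g))$. The action is faithful, so $\rho_1,\dots,\rho_n$ generate the group $G^*=\Hom(G,\K^*)$ of order $r$. Set
\[
M:=\{m\in\Z^n:\rho_1^{m_1}\cdots\rho_n^{m_n}=1\}.
\]
Then $\A^n_\K/G=\Spec\K[\N^n\cap M]$, and its dense torus is $\Spec\K[M]$.

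\begin{definition}
The \emph{McKay quiver} has vertex set $G^*$, and one arrow $\rho\rho_i\to\rho$ with label $i$ for each $\rho\in G^*$ and $1\le i\le n$. Let $z_i^\rho$ be the corresponding coordinate on $\A^{nr}_\K$. The closed subscheme $Z\subseteq\A^{nr}_\K$ is cut out by the equations
\begin{equation}\label{eqn:relations}
z_i^\rho z_j^{\rho\rho_i}=z_j^\rho z_i^{\rho\rho_j}\qquad(\rho\in G^*,\ 1\le i,j\le n).
\end{equation}
We set $\delta:=\prod_{i,\rho}z_i^\rho$, so that $Z^\circ=\Spec\K[Z][\delta^{-1}]$.
\end{definition}

Let $\{\mathbf e_\rho\}$ be the standard basis of $\Z^r$, and let $B$ be the $r\times nr$ matrix with columns $\mathbf e_\rho-\mathbf e_{\rho\rho_i}$. Give $z_i^\rho$ the \emph{weight} $\mathbf e_\rho-\mathbf e_{\rho\rho_i}$. The equations~\eqref{eqn:relations} are homogeneous, so the torus $T_B:=\Hom(\Z B,\K^*)$ acts on $Z$. The parameter space is $\Theta:=\Z B\otimes\Q$. As the quiver is connected, this is the hyperplane $\sum_\rho\theta_\rho=0$ in $\Q^r$.

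For a $T_B$-invariant closed subscheme $W\subseteq Z$ and $\theta\in\Z B$, write $\K[W]_\theta$ for the space of functions of weight $\theta$. The GIT quotient (see \cite{Dolgachev}) is
\[
W\git_\theta T_B:=\Proj R_\theta(W),\qquad
R_\theta(W):=\bigoplus_{j\ge0}\K[W]_{j\theta}\,s^j\subseteq\K[W][s],
\]
where the variable $s$ records the degree. Being a ring of torus invariants, $R_\theta(W)$ is finitely generated. Hence the structure morphism
\begin{equation}\label{eqn:vgit}
W\git_\theta T_B\longrightarrow\Spec\K[W]_0=W\git_0T_B
\end{equation}
is projective. This is the morphism given by \emph{variation of GIT quotient}. A point of $W$ is \emph{$\theta$-semistable} if some function of weight $j\theta$ with $j>0$ is nonzero there. The quotient map is defined on the semistable locus, and it is constant on each orbit closure in that locus. The quotient for a rational $\theta\in\Theta$ is defined using any positive multiple of $\theta$ in $\Z B$.

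\begin{definition}
For $\theta\in\Theta$, the \emph{moduli space of $\theta$-semistable McKay quiver representations} is $\mathcal M_\theta:=Z\git_\theta T_B$.
\end{definition}

\section{The toric component of $Z$}\label{sec:V}

In this section we show that $Z^\circ$ is a torus whose closure is $V$.

\begin{definition}
The matrix $C$ has the $nr$ columns $\mathbf e_\rho-\mathbf e_{\rho\rho_i}+\mathbf e_i\in\Z^r\oplus\Z^n$, where $\{\mathbf e_i\}$ is the standard basis of $\Z^n$. We set $V:=\Spec\K[\N C]$.
\end{definition}

Identify $(a,m)\in\Z^r\oplus\Z^n$ with the Laurent monomial $t^ax^m$ in variables $t_\rho$ and $x_i$, and give it weight $a$. Then $\K[V]$ is the domain generated by the monomials $x_it_\rho/t_{\rho\rho_i}$. There is a weight-preserving surjection
\[
\varphi\colon\K[Z]\longrightarrow\K[V],\qquad z_i^\rho\longmapsto x_it_\rho/t_{\rho\rho_i},
\]
because this substitution sends both sides of~\eqref{eqn:relations} to $x_ix_jt_\rho/t_{\rho\rho_i\rho_j}$. Thus $V$ is an integral, $T_B$-invariant closed subscheme of $Z$.

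The equations~\eqref{eqn:relations} have integer coefficients, so we may solve them in complex numbers whatever the field $\K$ is.

\begin{lemma}\label{lem:eigen}
If $(b_i^\rho)\in(\C^*)^{nr}$ satisfies~\eqref{eqn:relations}, then there are $\lambda_i,v_\rho\in\C^*$ such that $b_i^\rho=\lambda_iv_\rho/v_{\rho\rho_i}$ for all $i$ and $\rho$.
\end{lemma}

\begin{proof}
Define invertible operators $X_1,\dots,X_n$ on $\C^r$ by $(X_iv)_\rho=b_i^\rho v_{\rho\rho_i}$. Then $(X_iX_jv)_\rho=b_i^\rho b_j^{\rho\rho_i}v_{\rho\rho_i\rho_j}$, so the operators commute by~\eqref{eqn:relations}. They therefore have a common eigenvector $v\ne0$, with eigenvalues $\lambda_i\ne0$:
\[
b_i^\rho v_{\rho\rho_i}=\lambda_iv_\rho .
\]
In particular $v_\rho\ne0$ if and only if $v_{\rho\rho_i}\ne0$. Since the $\rho_i$ generate $G^*$, every $v_\rho$ is nonzero, and we may divide by $v_{\rho\rho_i}$.
\end{proof}

\begin{example}
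For the action of type $\frac17(1,2)$, index the vertices by $k\in\Z/7\Z$. The relations say that $c=b_2^k/(b_1^kb_1^{k+1})$ is independent of $k$. Each seventh root $\lambda_1$ of $\prod_kb_1^k$ gives a common eigenvector, with $v_0=1$, $v_{k+1}=\lambda_1v_k/b_1^k$ and $\lambda_2=c\lambda_1^2$. The seven pairs $(\lambda_1,\lambda_2)$ form a free orbit in $\C^2$.
\end{example}

\begin{theorem}\label{thm:V}
The map $\varphi$ induces an isomorphism
\begin{equation}\label{eqn:torus}
\K[Z][\delta^{-1}]\;\cong\;\K[V][\delta^{-1}]=\K[\Z C].
\end{equation}
Consequently $V$ is the scheme-theoretic closure of $Z^\circ$. It is an irreducible component of $Z$, and the only one contained in no coordinate hyperplane.
\end{theorem}

\begin{proof}
Let $L$ be the multiplicative abelian group with generators $z_i^\rho$ and relations~\eqref{eqn:relations}. Inverting $\delta$ inverts every $z_i^\rho$, so $\K[Z][\delta^{-1}]$ and $\K[V][\delta^{-1}]$ are the group algebras $\K[L]$ and $\K[\Z C]$. The map between them comes from the surjection of groups $\psi\colon L\to\Z C$ that sends $z_i^\rho$ to $x_it_\rho/t_{\rho\rho_i}$. We must show that $\psi$ is injective.

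Let $\chi\colon L\to\C^*$ be any homomorphism. Lemma~\ref{lem:eigen}, applied to $b_i^\rho=\chi(z_i^\rho)$, says that $\chi$ is $\psi$ followed by evaluation of monomials at a point $(t,x)=(v,\lambda)$. Hence every $\chi$ is trivial on $\ker\psi$. But $L$ is a finite product of cyclic groups, each of which embeds in $\C^*$, so only the identity is killed by every $\chi$. This proves~\eqref{eqn:torus}.

Thus $Z^\circ$ is a nonempty open subscheme of the integral scheme $V$, and its scheme-theoretic closure is $V$. It follows that every irreducible closed subset of $Z$ lies in $V$ or in a coordinate hyperplane, while $V$ lies in no coordinate hyperplane. This gives the last statement.
\end{proof}

\begin{remark}
The injectivity of $\psi$ is the statement of \cite[Lemma~3.9]{CMT}, and the passage between Laurent binomial ideals and lattices is standard (compare \cite[\S2]{EisenbudSturmfels}). We use complex characters because, in characteristic $p$, homomorphisms to $\K^*$ would not detect $p$-torsion in $L$, and such torsion would make $Z^\circ$ nonreduced.
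\end{remark}

\section{The coherent component as a GIT quotient}\label{sec:Y}

In this section we take quotients in~\eqref{eqn:torus} to complete the proof of Theorem~\ref{thm:main}. We begin with the invariant functions on $V$.

\begin{proposition}\label{prop:invariants}
We have $\K[V]_0=\K[\N^n\cap M]$, so $V\git_0T_B=\A^n_\K/G$.
\end{proposition}

\begin{proof}
The space $\K[V]_0$ is spanned by those products of the generators $x_it_\rho/t_{\rho\rho_i}$ in which all the $t_\rho$ cancel. Such a product is $x^m$ for some $m\in\N^n$. For each $g\in G$, the substitution $t_\rho=\rho(g)$, $x_i=\rho_i(g)$ sends every generator to $1$. It therefore sends $x^m$ to $1$, and so $m\in M$.

Conversely, let $m\in\N^n\cap M$. Write $x^m=x_{i_1}\cdots x_{i_k}$ and $\sigma_j=\rho_{i_1}\cdots\rho_{i_j}$. Then $\sigma_0=\sigma_k=1$, so $x^m$ is the telescoping product $\prod_{j=1}^k x_{i_j}t_{\sigma_{j-1}}/t_{\sigma_j}$ of generators.
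\end{proof}

\begin{theorem}\label{thm:Y}
Let $\theta\in\Theta$ and $Y_\theta=V\git_\theta T_B$.
\begin{enumerate}
\item[(i)] The scheme $Y_\theta$ is a toric variety with torus $\Spec\K[M]$, and the morphism $\tau_\theta\colon Y_\theta\to\A^n_\K/G$ of~\eqref{eqn:vgit} is projective and birational.
\item[(ii)] The variety $Y_\theta$ is an irreducible component of $\mathcal M_\theta$. The $T_B$-orbit closure of any point of $Z^\circ$ defines a point of $\mathcal M_\theta$ that lies on $Y_\theta$ and on no other component.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\theta\in\Z B$, so there is a Laurent monomial $u$ of weight $\theta$ in the $z_i^\rho$. The surjection $R_\theta(Z)\to R_\theta(V)$ induced by $\varphi$ makes $Y_\theta$ a closed subscheme of $\mathcal M_\theta$.

Multiplication by $\rho_i$ permutes $G^*$, so $\varphi(\delta)=(x_1\cdots x_n)^r$. In particular $\delta$ has weight zero. It is therefore a regular function on $\mathcal M_\theta$, and inverting it commutes with taking weight spaces. By Proposition~\ref{prop:invariants}, the part of weight zero in the ring~\eqref{eqn:torus} is $\K[\N^n\cap M][\delta^{-1}]=\K[M]$. Since $u$ is a unit, the part of weight $j\theta$ is $\K[M]\,u^j$. Hence
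\[
R_\theta(Z)[\delta^{-1}]\;\cong\;R_\theta(V)[\delta^{-1}]=\K[M][us],
\]
a polynomial ring over $\K[M]$ in one variable of degree one. Taking $\Proj$ gives
\begin{equation}\label{eqn:U}
U:=\mathcal M_\theta\cap\{\delta\ne0\}=Y_\theta\cap\{\delta\ne0\}\;\xrightarrow{\ \sim\ }\;\Spec\K[M],
\end{equation}
where the equality is one of schemes and the isomorphism is the restriction of $\tau_\theta$.

We now read off~(i). As $R_\theta(V)$ is a domain and $U$ is nonempty, $Y_\theta$ is integral and $U$ is dense in it. The projective morphism $\tau_\theta$ is then birational by~\eqref{eqn:U}. The monomials of positive degree in $R_\theta(V)$ give affine charts covering $Y_\theta$. The coordinate rings of these charts and of their overlaps are subalgebras of $\K[M]$ spanned by monomials. They are thus compatibly $M$-graded, which means that the translation action of $\Spec\K[M]$ on $U$ extends to $Y_\theta$.

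For~(ii), equation~\eqref{eqn:U} shows that $\mathcal M_\theta$ is the union of the closed sets $Y_\theta$ and $\{\delta=0\}$. The first is irreducible and is not contained in the second. So $Y_\theta$ is an irreducible component, and no other component meets $U$. Finally, $\delta$ is a nonzero constant on the orbit closure of a point of $Z^\circ$, so this closure lies in $Z^\circ$. It is $\theta$-semistable, because for large $N$ the monomial $\delta^Nu$ lies in $\K[Z]_\theta$ and has no zero on $Z^\circ$. Its image in $\mathcal M_\theta$ is a point at which $\delta\neq0$, that is, a point of $U$.
\end{proof}

\begin{remark}
Over $\C$, the existence of such a component for nongeneric $\theta$ is known, even for nonabelian groups. Craw--Ishii \cite[Proposition~2.2]{CrawIshii} show that $\C^n/G$ is an irreducible component of $\mathcal M_0$, and Yamagishi \cite[\S2.1]{Yamagishi} records the resulting component, with its reduced structure, for $G\subset\SL(n,\C)$ and all $\theta$. For abelian $G$, equation~\eqref{eqn:U} also shows that $\mathcal M_\theta$ itself is smooth along $U$, and that $Y_\theta$ is the scheme-theoretic closure of $U$.
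\end{remark}

\end{document}
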